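# A short proof of the associativity of the operator product expansion in perturbative $\varphi^4_4$ theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holland and Hollands proved that the operator product expansion (OPE) of Euclidean $\varphi^4_4$ theory is associative at every order of perturbation theory, on the full natural domain and with an explicit remainder bound. We give a short, self-contained proof, with a slightly sharper bound. We treat each OPE coefficient as a bounded multilinear map attached to a ball with holes. The recursion defining the coefficients becomes an integral over the ball with holes, plus one operator for each boundary sphere. When two such regions are glued, the integrals add and the two operators on the common sphere cancel. We also treat the massless case.

## 1. The theorem

Let $V$ be the real polynomial algebra in the symbols $\partial^\alpha\varphi$, $\alpha\in\mathbb N^4$. Its monomials $\mathcal O_A$ are the composite fields. The *degree* of a monomial is its number of factors. Its *dimension* $[A]$ is the degree plus the number of derivatives.

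Let $V_d$ be the finite-dimensional space of fields of dimension $d$. Put $\bar V=\prod_dV_d$, with projections $P_d$. Formal Taylor expansion $\tau_y=\exp(y\cdot\partial)$ is an algebra automorphism of $\bar V$, and $\tau_y\tau_{y'}=\tau_{y+y'}$.

A *configuration* is a set $X=\{x_1,\dots,x_N\}$ of distinct points of $\mathbb R^4$ with a base point $z\in X$. The OPE coefficients are the components of a formal series $C_X=\sum_r g^rC_{r,X}$ of multilinear maps $V^N\to\bar V$, with one argument for each point:
$$C_X(\mathcal O_{A_1},\dots,\mathcal O_{A_N})=\sum_B C^B_{A_1\dots A_N}(x_1,\dots,x_N)\,\mathcal O_B\qquad(z=x_N).$$
We define them as in [1].

**Order zero** is given by Wick's rule, with $\Delta$ the Green function of $-\partial^2+m^2$. Let each argument be a product of linear fields. Sum over all ways of pairing off some of the factors, the two members of a pair being at different points, and multiply the following contributions:

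- A pair consisting of $p(\partial)\varphi$ at $x_i$ and $q(\partial)\varphi$ at $x_j$ contributes the *contraction* $p(\partial)q(-\partial)\Delta(x_i-x_j)$.
- An unpaired factor $f$ at $x_i$ contributes $\tau_{x_i-z}f$.

**Higher orders** are given by a recursion. Let $C_X^y$ denote $C_{X\cup\{y\}}$, with the same base point and with $\mathcal L=\varphi^4/4!$ inserted at $y$. Put
$$Y(y)=C^y_{\{0\}},\qquad S(y)=\sum_{d'\le d}P_{d'}Y(y)P_d .$$
Write $\circ_i$ or $\circ_{x_i}$ for composition in the argument at $x_i$. The recursion is
$$-\partial_gC_X=\int_{\mathbb R^4}\Big[C_X^y-\sum_iC_X\circ_iS(y-x_i)-(Y-S)(y-z)\circ C_X\Big]\,dy. \tag{1}$$
Integrals are taken componentwise. At each order, each component of the integrand is a finite sum. For $N=1$ the definition gives $C_X=\mathrm{id}$.

By [2, Theorem 1], the BPHZ-renormalised OPE coefficients satisfy (1). This motivates the definition but is not used below.

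**Theorem 1.** *Let $m>0$. The integrals in (1) converge absolutely at every order. Let $2\le M<N$, and let $x_1,\dots,x_N$ be distinct points with*
$$\xi=\frac{\max_{i\le M}|x_i-x_M|}{\min_{j>M}|x_j-x_M|}<1 .$$
*Put $\kappa=\sum_i[A_i]$, $\mu=\min_{i<j}|x_i-x_j|$ and $H=\max(1/m,\max_i|x_i-x_N|)$. For all $r,D\ge0$, the coefficient $\mathcal R_r^D$ of $g^r$ in*
$$C^B_{A_1\dots A_N}(x_1,\dots,x_N)-\sum_{[A']\le D}C^{A'}_{A_1\dots A_M}(x_1,\dots,x_M)\,C^B_{A'A_{M+1}\dots A_N}(x_M,\dots,x_N)$$
*satisfies*
$$|\mathcal R_r^D|\le K\,\xi^{D+1}(D+2)^{c(\kappa+[B])}\,\frac{H^{[B]+1}}{\mu^{\kappa+1}}, \tag{2}$$
*where $c=c(r)$ and $K=K(r,A_1,\dots,A_N,B)$. In particular, $\mathcal R^D_r\to0$ as $D\to\infty$.*

For $M=1$ associativity is trivial.

## 2. Previous results and what is new

Hollands [3] proposed associativity as an axiom. Holland and Hollands [4] proved it by flow equations for $\xi$ below a threshold that decreases with the order. They reached the full domain $\xi<1$ in [1, Theorem 1]. Their bound is (2) with $\xi^{D+1}(D+2)^{c(\kappa+[B])}$ replaced by the larger quantity
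$$\xi^{(D+1)/2}\Big(\frac{D+2}{\sqrt\xi-\xi}\Big)^{c(\kappa+[B])}.$$
So Theorem 1 contains their theorem.

We know of no other proof on the full domain. Fröb and Holland [5, Proposition 30] take over the proof of [1] for Yang–Mills theory. Fröb [6, §3.4] proves an asymptotic version in curved space, which does not give convergence at fixed points.

The proof in [1], which Hollands [7] calls "rather complicated", bounds contractions of arbitrarily many coefficients along decorated trees. It needs:

- a formula for the free tree contractions in terms of merged perfect matchings;
- estimates for iterated Taylor expansions;
- estimates for three kinds of modified trees in three kinds of integration regions;
- a final dominated convergence argument.

**What is new** is a proof that replaces all this by one operator-norm estimate for a single coefficient. Operator norms are submultiplicative, so trees are unnecessary. The auxiliary tree bound [1, Theorem 2(a)] is neither used nor reproved. The free theory needs two elementary inequalities, and both halves of the induction step follow from one identity, (11) below. As a by-product, the bound (2) does not blow up as $\xi\to1$.

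**Borrowed ideas.** From [1] we keep the plan of proving a bound and associativity together, by induction on the order. The formal principle that integrating an insertion over the complement of discs preserves sewing comes from two-dimensional conformal field theory. See Campbell, Nelson and Wong [8] and Ranganathan, Sonoda and Zwiebach [9]; our (11) has the form of [9, (1.1)]. For the free massless field, Moriwaki [10] proves that Wick products attached to separated balls are bounded in Hilbert norms at bounded particle number. Giving up a little radius at each step is the familiar device of Cauchy–Kovalevskaya arguments. We use no result from these sources.

## 3. Norms and the inductive statement

A *letter* is a linear field
$$\tfrac1{k!}(\theta_1\cdot\partial)\cdots(\theta_k\cdot\partial)\varphi ,$$
where $k\ge0$ and the $\theta_j\in\mathbb R^4$ are unit vectors. A *word* is a product of letters, possibly empty.

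For $v\in V_d$, let $\|v\|$ be the infimum of $\sum|c_j|$ over all expressions $v=\sum c_jw_j$ in words of dimension $d$. This is a norm, because these words form a bounded spanning subset of $V_d$. If $v$ has degree at most $n$, words of higher degree can be dropped from any such expression. For $v\in\bar V$ and $\rho>0$ put
$$\|v\|_\rho=\sum_d\rho^{-d}\|P_dv\|.$$
This decreases with $\rho$, and $\|vv'\|_\rho\le\|v\|_\rho\|v'\|_\rho$.

For a multilinear map $F:V^N\to\bar V$ and radii $\boldsymbol\rho=(\rho_1,\dots,\rho_N)$ and $R$, put
$$\|F\|_{\boldsymbol\rho\to R}=\sup\ \|F(w_1,\dots,w_N)\|_R\prod_i\rho_i^{[w_i]} .$$
The supremum is over words of total degree at most $n$; we suppress $n$ in the notation. If the degrees of $v_1,\dots,v_N\in\bar V$ add up to at most $n$, then
$$\sum_{d_1,\dots,d_N}\|F(P_{d_1}v_1,\dots,P_{d_N}v_N)\|_R\le\|F\|_{\boldsymbol\rho\to R}\prod_i\|v_i\|_{\rho_i}. \tag{3}$$
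Compositions are always defined by such series over intermediate dimensions. By (3), bounded maps with matching radii compose associatively, and their norms are submultiplicative. By Fubini's theorem, composition with a bounded map commutes with any integral whose integrand has an integrable norm bound.

We say that the system of radii $(\boldsymbol\rho;R)$ has *margin* $\varepsilon\in(0,1]$ for $X$ if
$$e^\varepsilon(\rho_i+\rho_j)\le|x_i-x_j|\quad(i\ne j),\qquad |x_i-z|+e^\varepsilon\rho_i\le e^{-\varepsilon}R .$$
Thus the balls $B(x_i,\rho_i)$ are disjoint and lie in $B(z,R)$, with room to spare. Put
$$\rho=\min_i\rho_i,\qquad \Lambda=\varepsilon^{-1}\big(1+\log(R/\rho)\big).$$
We write $f\lesssim f'$ for $f\le K\Lambda^{c(n+1)}f'$. Here $c$ depends only on the order $r$, and $K$ only on $r,N,n$ and the exponent $\delta$ below.

Split $C=T+Q$, where
$$T_X(v_1,\dots,v_N)=\prod_i\tau_{x_i-z}v_i$$
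is the term of order zero without contractions.

A *cluster* of $X$ is a subset $J$ with a base point $s\in J$ such that $z\notin J\setminus\{s\}$ and
$$\max_{x\in J}|x-s|<\min_{x\in X\setminus J}|x-s|, \tag{4}$$
where $\min\emptyset=\infty$. Put $X/J=(X\setminus J)\cup\{s\}$, with base point $z$.

**Proposition.** *For every $r$, the maps $C_{r,X}$ are well defined, and the following hold.*

$(\mathrm B_r)$ *For every system of margin $\varepsilon$ and every $\delta\in(0,1)$,*
$$\|T_X\|_{\boldsymbol\rho\to R}\le1,\qquad\|Q_{r,X}\|_{\boldsymbol\rho\to R}\lesssim(m\rho)^{-\delta}.$$

$(\mathrm A_r)$ *For every cluster, $C_X=C_{X/J}\circ_sC_J$ modulo $g^{r+1}$.*

The bounds make the composition in $(\mathrm A_r)$ converge. Indeed, choose $b$ strictly between the two sides of (4). Use $b$ as the outer radius for $J$ and as the radius at $s$ for $X/J$. Take the other inner radii small and the outer radius for $X/J$ large.

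Three properties pass directly from each order to the next through (1), and we use them without comment. The map $C_{r,X}$ is translation invariant, is Borel measurable in the points, and raises the total degree by at most $4r$.

## 4. The free theory

**Unpaired letters.** Let $f$ be a letter with $k$ derivatives. Then $(y\cdot\partial)^jf/j!$ is $\binom{k+j}{j}|y|^j$ times a letter. For $y=x_i-z$ this gives
$$\|\tau_yf\|_R\le\sum_j\binom{k+j}{j}\frac{|y|^j}{R^{k+j+1}}=(R-|y|)^{-k-1}\le\rho_i^{-k-1}. \tag{5}$$
Hence $\|T_X\|_{\boldsymbol\rho\to R}\le1$.

**Contractions.** Let $\nu$ be a unit vector with $x\cdot\nu>0$. Integrating over the momentum along $\nu$ gives the standard formula
$$\Delta(x)=\int_{p\perp\nu}e^{q\cdot x}\,\frac{d^3p}{2E(2\pi)^3},\qquad E=\sqrt{p^2+m^2},\quad q=ip-E\nu .$$
For real $y$ we have $|q\cdot y|^2=(p\cdot y)^2+E^2(\nu\cdot y)^2\le E^2|y|^2$. The radial part of the measure is $|p|\,dE/4\pi^2\le E\,dE$. Taking $\nu=x/|x|$, we obtain
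$$|(\theta_1\cdot\partial)\cdots(\theta_k\cdot\partial)\Delta(x)|\le\int_m^\infty E^{k+1}e^{-E|x|}\,dE .$$
Expanding $e^{q\cdot y}$ under the integral also shows that, for $|y|<|x|$, the Taylor series about $x$ of any derivative of $\Delta$ converges to its value at $x+y$. Here the series is summed by total order.

Take letters with $k$ and $l$ derivatives at $x_i$ and $x_j$, and put $\sigma=\rho_i+\rho_j$. Then $|x_i-x_j|\ge(1+\varepsilon)\sigma$. The modulus of their contraction, multiplied by $\rho_i^{k+1}\rho_j^{l+1}$, is at most
$$\rho_i\rho_j\int_m^\infty\frac{(E\rho_i)^k}{k!}\frac{(E\rho_j)^l}{l!}\,e^{-E|x_i-x_j|}E\,dE\le\sigma^2\int_m^\infty e^{-\varepsilon\sigma E}E\,dE\le2\varepsilon^{-3}(m\rho)^{-\delta}. \tag{6}$$
The last step inserts $(E/m)^\delta\ge1$ and holds for $0\le\delta<1$.

**Proof of $(\mathrm B_0)$.** On words, the number of terms of $Q_{0,X}$ is bounded in terms of $n$. Each term has between $1$ and $n/2$ contractions. Apply (6) with exponent $\delta$ to one contraction and with exponent $0$ to the others. Apply (5) to the unpaired letters.

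**Proof of $(\mathrm A_0)$.** On words, a term of $C_{0,J}$ is a product of contractions and of factors $\tau_{x-s}f$, one for each unpaired letter $f$ at a point $x\in J$. Expand these factors and insert the product into $C_{0,X/J}$. By (5) and $(\mathrm B_0)$ the multiple series converges absolutely, so we may sum it one letter at a time.

If the letter stays unpaired, the sum is $\tau_{s-z}\tau_{x-s}f=\tau_{x-z}f$. If it is paired with a letter at $x'\notin J$, we get the Taylor series about $s-x'$ of their contraction at $x-x'$. This converges to that contraction because $|x-s|<|s-x'|$.

Every pairing for $X$ arises exactly once in this way, by first choosing its pairs inside $J$. This proves $(\mathrm A_0)$.

## 5. The induction step

Assume the Proposition through order $r$. In this section, identities between series are taken modulo $g^{r+1}$, and estimates of series refer to each coefficient of order at most $r$.

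Fix $X$ and a system $(\boldsymbol\rho;R)$ of margin $\varepsilon=5\eta$. The symbol $\lesssim$ refers to this system. The auxiliary systems in Steps 1–4 have margin $\eta$, and the ratio of their outer radius to their smallest radius is at most $4R/(\eta\rho)$. Their parameters $\Lambda'$ are therefore at most a constant times $\Lambda^2$. All degrees that occur are at most $n+4r+4$. So the induction hypothesis applies to them with the same meaning of $\lesssim$.

### Step 1. Inserting the interaction

Suppose that $|y-x_i|\ge e^{2\eta}\rho_i$ for all $i$ and that $|y-z|\le e^{-2\eta}R$. Put $t=\operatorname{dist}(y,X)$ and give $y$ the radius $\sigma=\eta t/2$. Since $e^{2\eta}<2$, we have $e^\eta\sigma\le(1-e^{-\eta})t$. Hence
$$e^\eta(\rho_i+\sigma)\le|y-x_i|,\qquad |y-z|+e^\eta\sigma\le e^\eta|y-z|\le e^{-\eta}R .$$
So the enlarged system has margin $\eta$. Since $\|\mathcal L\|_\sigma\le\sigma^{-4}$ and $\sigma\ge\eta\rho/2$, the induction hypothesis gives
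$$\|T^y_X\|_{\boldsymbol\rho\to R}\lesssim t^{-4},\qquad\|Q_X^y\|_{\boldsymbol\rho\to R}\lesssim t^{-4}(m\rho)^{-\delta}. \tag{7}$$

This argument needed only margin $\eta$. It therefore also applies to the configuration $\{0\}$ with radii $(e^{-2\eta}|y|;e^{2\eta}|y|)$, for any $y\neq0$. Between these radii, the two parts of $Y(y)$ satisfy
$$\|T^y_{\{0\}}\|\lesssim|y|^{-4},\qquad\|Q^y_{\{0\}}\|\lesssim|y|^{-4}(m|y|)^{-\delta}. \tag{8}$$

### Step 2. The operator attached to a sphere

For $a>0$ define
$$u_a(y)=\mathbf 1_{|y|<a}\,Y(y)-S(y),\qquad U_a=\int_{\mathbb R^4}u_a(y)\,dy .$$
We estimate these in the norm $e^{-2\eta}a\to e^{2\eta}a$. Passing to these radii from those in (8) multiplies the contribution of the block $P_{d'}Y(y)P_d$ by $(|y|/a)^{d'-d}$.

For $|y|<a$, only blocks with $d'>d$ occur in $u_a(y)$. For $|y|\ge a$, only blocks with $d'\le d$ occur. In both cases the factor is at most $\min(|y|/a,1)$.

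Split $u_a=u_a^T+u_a^Q$ according to $C=T+Q$. The part $u_a^T$ vanishes for $|y|\ge a$, because $T^y_{\{0\}}$ strictly raises dimension. Therefore
$$\begin{aligned}\|U_a^T\|&\lesssim\int_{|y|<a}\frac{|y|}a\,\frac{dy}{|y|^4}\lesssim1,\\ \|U_a^Q\|&\lesssim\int\min\Big(\frac{|y|}a,1\Big)(m|y|)^{-\delta}\frac{dy}{|y|^4}\lesssim(ma)^{-\delta}.\end{aligned} \tag{9}$$
The last integral converges because $0<\delta<1$.

### Step 3. The recursion on a ball with holes

Put $a_i=e^{2\eta}\rho_i$ and $a_0=e^{-2\eta}R$, and let
$$\Omega_X=B(z,a_0)\setminus\bigcup_{i=1}^NB(x_i,a_i),$$
where the balls are open. Outside $\Omega_X$ we can apply $(\mathrm A_r)$ to $X\cup\{y\}$:

- If $0<|y-x_i|<a_i$, then $\{x_i,y\}$ is a cluster with base point $x_i$, so $C_X^y=C_X\circ_iY(y-x_i)$.
- If $|y-z|\ge a_0$, then $X$ is a cluster with base point $z$, so $C_X^y=Y(y-z)\circ C_X$.

Hence, for every $y\notin X$, the integrand of (1) equals
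$$\mathbf 1_{\Omega_X}(y)\,C_X^y+\sum_iC_X\circ_iu_{a_i}(y-x_i)-u_{a_0}(y-z)\circ C_X. \tag{10}$$

The radii in these compositions match. The map $C_X$ is bounded from $e^{4\eta}\boldsymbol\rho$ to $e^{-4\eta}R$, since that system has margin $\eta$. The operator $u_{a_i}$ maps radius $\rho_i$ to $e^{4\eta}\rho_i$, and $u_{a_0}$ maps $e^{-4\eta}R$ to $R$. Moreover,
$$\int_{\Omega_X}t^{-4}\,dy\le2\pi^2N\log(2R/\rho)\lesssim1 .$$
By Steps 1 and 2, each term of (10) therefore has an integrable bound in the norm $\boldsymbol\rho\to R$. So (1) converges absolutely and defines $C_{r+1,X}$, and
$$\boxed{\,-\partial_gC_X=\int_{\Omega_X}C_X^y\,dy+\sum_iC_X\circ_iU_{a_i}-U_{a_0}\circ C_X\,} \tag{11}$$

Every system $(a_1,\dots,a_N;a_0)$ of margin $3\eta\le3/5$ arises in this way. Thus (11) holds for every system of positive margin.

### Step 4. Proof of $(\mathrm B_{r+1})$

Substitute $C=T+Q$ and $U=U^T+U^Q$ on the right of (11). The terms containing no $Q$ cancel, since on arguments $v$ their sum is
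$$T_X(v)\cdot\Big(\int_{\Omega_X}+\sum_i\int_{B(x_i,a_i)}-\int_{B(z,a_0)}\Big)\tau_{y-z}\mathcal L\,dy=0 .$$

Each remaining term has one or two factors of type $Q$. Estimate it by (7), (9) and the induction hypothesis, with the radii of Step 3. Use the exponent $\delta$ if there is one such factor, and $\delta/2$ for each if there are two. Since $a_0,a_i\ge\rho$, every term is $\lesssim(m\rho)^{-\delta}$.

The coefficient of $g^r$ on the left of (11) is $-(r+1)Q_{r+1,X}$. This proves $(\mathrm B_{r+1})$.

### Step 5. Proof of $(\mathrm A_{r+1})$

Let $J$ be a cluster, and choose $b$ strictly between the two sides of (4). Take $a_1,\dots,a_N$ small and $a_0$ large. For small $\eta$, the following three systems have margin $3\eta$:
$$\big((a_i)_{x_i\in J};b\big)\ \text{for }J,\qquad\big(b,(a_i)_{x_i\notin J};a_0\big)\ \text{for }X/J,\qquad\big((a_i)_i;a_0\big)\ \text{for }X .$$
Their regions glue: $\Omega_X=\Omega_{X/J}\sqcup\Omega_J$.

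Put $G=C_{X/J}\circ_sC_J$. Differentiate, and apply (11) to each factor. All resulting compositions converge absolutely, because $C_J$ is bounded with output radius $e^{-2\eta}b$ and $C_{X/J}$ is bounded with input radius $e^{2\eta}b$ at $s$.

The sphere of radius $b$ is an inner boundary for $X/J$ and the outer boundary for $J$. Its two contributions $\pm\,C_{X/J}\circ_s(U_b\circ C_J)$ cancel, leaving
$$-\partial_gG=\int_{\Omega_{X/J}}C^y_{X/J}\circ_sC_J\,dy+\int_{\Omega_J}C_{X/J}\circ_sC^y_J\,dy+\sum_iG\circ_iU_{a_i}-U_{a_0}\circ G .$$

In the first integral $J$ is a cluster of $X\cup\{y\}$, and in the second $J\cup\{y\}$ is one. By $(\mathrm A_r)$ both integrands equal $C_X^y$, and $G$ may be replaced by $C_X$ on the right.

The right side is now that of (11). So $\partial_gG=\partial_gC_X$ modulo $g^{r+1}$. Together with $(\mathrm A_0)$, this gives $(\mathrm A_{r+1})$ and proves the Proposition. ∎

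## 6. The remainder bound

It remains to prove (2). Let $J=\{x_1,\dots,x_M\}$, $s=x_M$ and $z=x_N$. Let $\alpha$ and $\beta$ be the numerator and denominator of $\xi$, so that $\mu\le\alpha<\beta\le H$. Choose
$$\varepsilon=\frac1{D+2},\qquad\sigma=\frac{\varepsilon\mu}3,\qquad b_1=e^{2\varepsilon}\alpha,\qquad b_2=e^{-2\varepsilon}\beta .$$
Then $e^\varepsilon\sigma\le(1-e^{-\varepsilon})\mu\le\mu/2$. As in Step 1, the following systems have margin $\varepsilon$:
$$(\sigma,\dots,\sigma;b_1)\ \text{for }J,\qquad(b_2,\sigma,\dots,\sigma;4H)\ \text{for }X/J,\qquad(\sigma,\dots,\sigma;4H)\ \text{for }X .$$
All their radii lie between $\sigma$ and $4H$.

Apply the Proposition with $n=\kappa+4r$ and $\delta=1/4$. Use $1/m\le H$, and bound the power of the logarithm by $K(H/\sigma)^{1/4}$. For these systems, the coefficients of order at most $r$ of $C_J$, $C_{X/J}$ and $C_X$ then have norm at most
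$$K(D+2)^{c(\kappa+1)}(H/\mu)^{1/2}. \tag{12}$$

Put $w=C_J(\mathcal O_{A_1},\dots,\mathcal O_{A_M})$. We estimate it order by order, using $b_1/b_2=e^{4\varepsilon}\xi$.

*Case $b_1\le b_2$.* By $(\mathrm A_r)$, the remainder is the $B$-component of $C_{X/J}(P_{>D}w,\mathcal O_{A_{M+1}},\dots,\mathcal O_{A_N})$. Here
$$\|P_{>D}w\|_{b_2}\le(b_1/b_2)^{D+1}\|w\|_{b_1}\le e^4\xi^{D+1}\|w\|_{b_1}.$$

*Case $b_1>b_2$.* Now $\xi^{D+1}>e^{-4}$, so we can bound the two terms defining the remainder separately. The first is controlled by (12). For the second we use $\|P_{\le D}w\|_{b_2}\le(b_1/b_2)^D\|w\|_{b_1}\le e^4\|w\|_{b_1}$.

Finally, $\prod_i\|\mathcal O_{A_i}\|_\sigma\le K\sigma^{-\kappa}$, and the $B$-component of any $v$ has modulus at most $KH^{[B]}\|v\|_{4H}$. In both cases, (3) and (12) give, with new constants,
$$|\mathcal R_r^D|\le K\,\xi^{D+1}(D+2)^{c(\kappa+1)}H^{[B]+1}\mu^{-\kappa-1}.$$
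If $\kappa+[B]\ge1$, this is (2) after doubling $c$.

If $\kappa+[B]=0$, all fields equal $1$ and the remainder vanishes. To see this, we claim that $P_0C_X$ does not depend on the base point, and is unchanged when a point carrying $1$ is deleted. At order zero this is Wick's rule. If it holds through some order, then $P_0Y(y)1=P_0\mathcal L=0$ to that order. Hence $S(y)1=0$ and $P_0(Y-S)=0$, and (1) gives the claim at the next order. The remainder is thus $P_0C_{X/J}(P_{>D}w,1,\dots,1)=P_0P_{>D}w=0$.

This proves Theorem 1. ∎

## 7. The massless theory

For $m=0$ the recursion needs an infrared scale $\ell>0$. Only the dimension-preserving blocks need a cutoff. We define the massless coefficients by Wick's rule and (1), with
$$S(y)=\sum_{d'<d}P_{d'}Y(y)P_d+\mathbf 1_{|y|<\ell}\sum_dP_dY(y)P_d . \tag{13}$$

**Theorem 2.** *For these coefficients Theorem 1 holds on the whole domain $\xi<1$, with $1/m$ replaced by $\ell$ and $\mu$ replaced by $\min(\mu,\ell)$.*

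*Proof.* In the Proposition, replace $(m\rho)^{-\delta}$ by $\omega^\delta$, where $\omega=\ell/\rho+R/\ell\ge1$. Section 4 applies, using (6) with exponent $0$. Step 1 is unchanged. In (8), the factor $(m|y|)^{-\delta}$ becomes $\omega(|y|)^\delta$, where $\omega(t)=\ell/t+t/\ell$.

In Step 2, the off-diagonal blocks of $u_a(y)$ gain the factor $\min(|y|/a,a/|y|)$. The diagonal blocks vanish unless $|y|$ lies between $a$ and $\ell$. Since $\omega(t)\le\omega(a)\max(t/a,a/t)$, we get
$$\|U^Q_a\|\lesssim\int_0^\infty\min\Big(\frac ta,\frac at\Big)\,\omega(t)^\delta\,\frac{dt}t+\Big|\int_a^\ell\omega(t)^\delta\,\frac{dt}t\Big|\lesssim\omega(a)^\delta .$$
As $\omega(a)\le\omega$ for $\rho\le a\le R$, Steps 3–5 are unchanged. In Section 6, use $\omega\le K(D+2)H/\min(\mu,\ell)$. ∎

**Remark on the cutoff.** Definition (13) differs from the one in [1, Proposition 1 and Theorem 3]. There, the original $S$ is kept and the whole integral (1) is restricted to $|y-x_N|\le\ell$. Read literally, that prescription is not associative, so some change is necessary.

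To see this, take $A_1=A_2=\varphi$, $A_3=1$ and $B=\varphi^2$, and put
$$I(z)=\tfrac12\int_{|y-z|\le\ell}\Delta(y-x_1)\Delta(y-x_2)\,dy .$$
That prescription gives the first-order coefficients $-I(x_3)$ for $C^{\varphi^2}_{\varphi\varphi1}$ and $-I(x_2)$ for $C^{\varphi^2}_{\varphi\varphi}$. The first-order coefficient of $C^{\varphi^2}_{A'1}$ vanishes for constant and quadratic $A'$, because its integrand vanishes identically. Associativity would therefore force $I(x_2)=I(x_3)$.

Now fix $0<|x_2-x_3|<\ell$ and let $x_1\to x_2$. Then $I(x_2)-I(x_3)$ has a positive limit, since $\Delta^2$ is strictly decreasing in the radius. The failure comes from cutting off the subtraction at $x_i$ around the base point. In (13), as in the subtraction terms of [7, (3.18)], the cutoff is centred at $x_i$. This issue does not affect the massive theorem of [1].
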